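\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Div}{div}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\ep}{\epsilon}

\begin{document}
\title[Strichartz estimates in asymptotically AdS spaces]{Strichartz
estimates in asymptotically anti-de Sitter spaces via Laguerre
transplantation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Strichartz estimates for the Klein--Gordon equation on
asymptotically anti-de Sitter spacetimes, up to the conformal boundary
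and with no loss of derivatives. They hold for time-dependent metrics
without symmetries and for every mass allowed by the
Breitenlohner--Freedman bound. We also show that the conditions
relating the exponents are optimal, and that the estimates fail if the
conformal boundary is convex along a null direction instead of totally
geodesic.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Strichartz~\cite{Strichartz} asserts that the solutions
of the wave equation on the Minkowski space $\RR^{1+n}$, $n\geq2$,
satisfy
\begin{equation}\label{flat}
\|\phi\|_{L^{2(n+1)/(n-1)}(\RR^{1+n})}\leq
C\|(\phi,\pd_t\phi)(0)\|_{\dot H^{1/2}\times\dot H^{-1/2}}\,.
\end{equation}
This inequality and its mixed-norm versions underlie the theory of
nonlinear waves at low regularity. Locally, they remain true for any
Lorentzian metric with two bounded
derivatives~\cite{Smith,Tataru2,Tataru3}. A timelike boundary changes
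the picture, since part of the usual range of estimates is false
inside a convex domain~\cite{Ivanovici}.

Our first aim is to establish Strichartz estimates on asymptotically
anti-de Sitter (AdS) spacetimes. These have a timelike boundary at
infinity that light rays reach in finite coordinate time, so even an
estimate on a short time interval must control the reflection of waves
there. Moreover, after a conformal change the mass of the field
becomes an inverse-square potential, singular on the whole boundary
and as strong as the principal part of the equation.

The $L^2$ theory of this problem, which goes back to Breitenlohner and
Freedman~\cite{BF}, was developed for general metrics by
Holzegel~\cite{Holzegel}, Vasy~\cite{Vasy} and Warnick~\cite{Warnick}.
Much less is known about $L^q$ bounds. The closest result is due to
Bachelot~\cite{Bachelot}, who proved global weighted Strichartz
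estimates on the Poincar\'e patch of $\mathrm{AdS}_5$ for a discrete
set of masses, for which the equation lifts to a flat wave equation in
higher dimension. There is also a large literature on inverse-square
potentials in flat space (see e.g.~\cite{PST,BPST,QS}). To our
knowledge, the problem for a general mass was open even on the global
AdS space.

Let us describe the setting. Let $X$ be a compact manifold with
boundary, of dimension $n\geq2$, and let $y$ be a boundary defining
function. On the interior of $\RR\times X$ we consider a metric
$g=y^{-2}\bar g$, where $\bar g$ is a Lorentzian metric of signature
$(-,+,\dots,+)$, of class $C^3$ up to the boundary, for which $dt$ and
$\pd_t$ are timelike. We assume that, over a collar
$[0,y_0)\times\pd X$,
\begin{equation}\label{metric}
g=\frac{dy^2+h_y}{y^2}\,,
\end{equation}
where $h_y$ is a family of Lorentzian metrics on $\RR\times\pd X$ with
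\begin{equation}\label{FG}
\pd_yh_y\big|_{y=0}=0\,.
\end{equation}
Condition~\eqref{FG} says that the conformal boundary is totally
geodesic. It is the usual rate of decay in the definition of an
asymptotically AdS metric~\cite{Warnick}, and it is automatic
when~\eqref{metric} solves the vacuum Einstein equations~\cite{FG}.

With the sign convention that $\Box=\pd_t^2-\Delta$ in flat space, we
write the Klein--Gordon equation as
\begin{equation}\label{KG}
\Box_g\phi+\Big(\nu^2-\frac{n^2}4\Big)\phi=F\,,\qquad \nu>-1\,,
\end{equation}
and we select the solutions that behave as $y^{\frac n2+\nu}$ at
infinity. Thus $\nu\geq0$ is the Dirichlet problem, for any mass at or
above the Breitenlohner--Freedman bound, and $-1<\nu<0$ is the Neumann
problem. More precisely, we fix a smooth Riemannian metric on~$X$ that
is a product in the collar, with measure $dm$, and take as energy
space the completion $\cH^1$ of $y^{\nu+\frac12}C^\infty(X)$ in the
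norm
\[
\|u\|_{\cH^1}^2:=\int_X\big(|u|^2+|d_\nu u|^2\big)\,dm\,,\qquad
d_\nu u:=y^{\nu+\frac12}\,d\big(y^{-\nu-\frac12}u\big)\,.
\]
For $\nu>0$ this is $H^1_0(X)$, by Hardy's inequality. We set
$\cH^0:=L^2(X)$ and $\cH^{-1}:=(\cH^1)^*$, define $\cH^s$ for $|s|<1$
by interpolation, and measure Cauchy data by
\[
\|\phi[t]\|_s:=\big\|y^{-\frac{n-1}2}(\phi,\pd_t\phi)(t)
\big\|_{\cH^s\times\cH^{s-1}}\,.
\]
Writing $M_T:=[0,T]\times X$, the counterpart of~\eqref{flat} reads as
follows.

\begin{thm}\label{T.main}
Let $\nu>-1$ and $T>0$, and suppose that $q$ satisfies
\begin{equation}\label{qrange}
2<q\leq\frac{2(n+1)}{n-1}\,,\qquad q\Big(\frac n2+\nu\Big)>n\,.
\end{equation}
Then the solutions of~\eqref{KG} satisfy
\[
\|\phi\|_{L^q(M_T,g)}+\sup_{0\leq t\leq T}\|\phi[t]\|_{1/2}\leq
C\big(\|\phi[0]\|_{1/2}+\|F\|_{L^{q'}(M_T,g)}\big)\,,
\]
where the Lebesgue norms are taken with respect to the volume of~$g$.
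\end{thm}

The second condition in~\eqref{qrange} is automatic for $\nu\geq0$.
Since $M_T$ has infinite volume, the estimates for different values
of~$q$ do not follow from one another by H\"older's inequality.

Our second aim is to find the whole family of inequalities to which
these belong. Besides the two Lebesgue exponents, it involves a weight
that measures decay at the conformal boundary. Throughout the paper we
write
\[
\te:=\frac12-\frac1q\,,\qquad s:=n\te+\si-\frac1p\,.
\]
A triple $(p,q,\si)$ with $2<p,q<\infty$ and $s\leq1$ will be called
\emph{$\nu$-admissible} if
\begin{equation}\label{adm}
\frac2p\leq(n-1)\te+\si\,,\qquad 0\leq\si<\nu+\frac12+\frac1q\,,
\end{equation}
and \emph{sharp} if the first inequality is an equality. Notice that
$s\geq\te+\frac1p>0$.

\begin{thm}\label{T.weighted}
Let $\nu>-1$ and $T>0$, and let $(p,q,\si)$ be $\nu$-admissible. Then
the solutions of~\eqref{KG} with $F=0$ satisfy
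\begin{equation}\label{weighted}
\big\|y^{-\si-\frac{n-1}2}\phi\big\|_{L^p([0,T];L^q(X,dm))}
\leq C\|\phi[0]\|_s\,.
\end{equation}
\end{thm}

Let us comment on these statements. For $\si=0$ and $\nu\geq-\frac12$
one obtains the same nonendpoint exponents as in Minkowski space, up to
the energy level $s=1$. In Section~\ref{S.further} we show that $s$
cannot be lowered, that the upper bounds in~\eqref{adm} are necessary,
and that hypothesis~\eqref{FG} cannot be dropped. The estimates are
necessarily local in time, since the AdS space carries time-periodic
solutions. We do not treat the endpoint $p=2$, regularities $s>1$, or
Robin conditions.

The proof shows that the mass can be changed at will. In flat space
this can be done with a composition of Hankel
transforms~\cite{PST,BPST}, which intertwines exactly two
inverse-square operators. That operator, however, does not commute
well enough with coefficients that depend on~$y$. We use instead, at
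frequency~$\la$, the unitary map that exchanges two bases of Laguerre
functions at the scale $y\sim\la^{-1/2}$. It intertwines nothing in
the equation exactly, but~\eqref{FG} makes all the errors of first
order. It is bounded on weighted $L^q$ spaces by the transplantation
theorem of Kanjin~\cite{Kanjin}, in the sharp form of~\cite{GHSTV}.
This reduces matters to the masses for which $y$ can be regarded as a
radial variable in~$\RR^k$, as in~\cite{Bachelot} (for $k=1$ this is
the reflection across the boundary used in~\cite{BSS}). The lifted
metric has two bounded derivatives, again by~\eqref{FG}, so Tataru's
estimates apply to it.

Section~\ref{S.bessel} contains the results that we need on Bessel
operators. In Section~\ref{S.KG} we prove Theorems~\ref{T.main}
and~\ref{T.weighted}. Section~\ref{S.further} deals with semilinear
equations and with the optimality of the results.

\section{Bessel operators and Laguerre transplantation}\label{S.bessel}

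In this section we work on the half-line. For $\nu>-1$, the Hankel
transform
\[
\cF_\nu f(\eta):=\int_0^\infty\sqrt{y\eta}\,J_\nu(y\eta)f(y)\,dy
\]
is a unitary involution of $L^2(\RR_+)$. Denoting by $\Omega$ the
self-adjoint operator of multiplication by~$y^2$, we set
\[
B_\nu:=\cF_\nu\Omega\cF_\nu=-\pd_y^2+\frac{\nu^2-\frac14}{y^2}\,.
\]
The quadratic form of $B_\nu$ is $\|d_\nu f\|_{L^2}^2$, and
$y^{\nu+\frac12}C^\infty_c([0,\infty))$ is a form core.

The Laguerre functions
\[
\ell^\nu_j(y):=\Big(\frac{2\,j!}{\Gamma(j+\nu+1)}\Big)^{1/2}
y^{\nu+\frac12}e^{-y^2/2}L_j^\nu(y^2)\,,\qquad j\geq0\,,
\]
form an orthonormal basis of $L^2(\RR_+)$. With
$c_j^\nu:=\sqrt{j(j+\nu)}$, they satisfy the classical identities
\begin{equation}\label{laguerre}
\cF_\nu\ell_j^\nu=(-1)^j\ell_j^\nu\,,\qquad
\Omega\ell_j^\nu=(2j+\nu+1)\ell_j^\nu-c^\nu_{j+1}\ell^\nu_{j+1}
-c_j^\nu\ell_{j-1}^\nu\,.
\end{equation}
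Given $\mu,\nu>-1$, let $\cT$ be the unitary operator with
$\cT\ell_j^\nu=\ell_j^\mu$ for all~$j$, and put
\[
\cT_\la:=\delta_\la\cT\delta_\la^{-1}\,,\qquad
\delta_\la f(y):=\la^{1/4}f(\la^{1/2}y)\,.
\]

We shall use the main theorem of~\cite{GHSTV}. It concerns the
functions $\mathcal L^\nu_j$ defined by
$\ell_j^\nu(y)=\sqrt{2y}\,\mathcal L_j^\nu(y^2)$, and states that for
$1<q<\infty$ the operators that interchange $\{\mathcal L^\nu_j\}$ and
$\{\mathcal L^\mu_j\}$ are bounded on $L^q(\RR_+,r^{\beta q}dr)$
whenever
\[
-\frac{\min(\mu,\nu)}2-\frac1q<\beta<1-\frac1q+\frac{\min(\mu,\nu)}2\,.
\]
Substituting $r=y^2$ and $\beta=\frac14-\frac\si2-\frac1{2q}$, we
obtain
\begin{equation}\label{transplant}
\|y^{-\si}\cT_\la^{\pm1}f\|_{L^q}\leq C\|y^{-\si}f\|_{L^q}
\quad\text{if }2<q<\infty,\ \ 0\leq\si<\min(\mu,\nu)+\tfrac12+\tfrac1q.
\end{equation}
The constant is independent of~$\la$ because the weight is
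homogeneous.

The following commutator bounds are the main point of the paper. The
norms are operator norms on $L^2(\RR_+)$.

\begin{proposition}\label{P.comm}
The operator $\cT_\la$ maps $\Dom B_\nu$ into $\Dom B_\mu$, and
\begin{equation}\label{commB}
\|B_\mu\cT_\la-\cT_\la B_\nu\|\leq C\la\,.
\end{equation}
If $a\in C^3([0,\infty))$ is constant on $[R,\infty)$ and $a'(0)=0$,
then
\begin{equation}\label{comma}
\|[a,\cT_\la]\|\leq C_R\,\la^{-1}\|a\|_{C^3}\,.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{laguerre}, the matrix of $[\Omega,\cT]$ with respect to the
bases $\{\ell_j^\nu\}$ and $\{\ell_j^\mu\}$ is tridiagonal. Its
entries are $\mu-\nu$ and
\[
c_j^\nu-c_j^\mu=\frac{(\nu-\mu)\sqrt j}{\sqrt{j+\nu}+\sqrt{j+\mu}}\,,
\qquad j\geq1\,,
\]
so they are bounded. The span of the $\ell_j^\nu$ is a core
for~$\Omega$, as polynomials are dense in
$L^2(\RR_+,(1+r^2)r^\nu e^{-r}dr)$. Hence $\cT$ preserves $\Dom\Omega$
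and $[\Omega,\cT]$ is bounded. The first identity in~\eqref{laguerre}
gives $\cF_\mu\cT=\cT\cF_\nu$, so $\cT$ maps $\Dom B_\nu$ into
$\Dom B_\mu$ and
\[
B_\mu\cT-\cT B_\nu=\cF_\mu[\Omega,\cT]\cF_\nu
\]
is bounded as well. Rescaling, we get~\eqref{commB} and
$\|[\Omega,\cT_\la]\|\leq C\la^{-1}$. By Duhamel's formula, the latter
bound implies
\begin{equation}\label{group}
\|[e^{i\xi\Omega},\cT_\la]\|\leq C\la^{-1}|\xi|\,,\qquad\xi\in\RR\,.
\end{equation}

We pass to~\eqref{comma} by the usual Fourier argument for operator
Lipschitz functions. Subtracting a constant, assume that $a$ is
supported in $[0,R]$, and write $a(y)=A(y^2)$. Since $a'(0)=0$, the
function $A'(y^2)=a'(y)/(2y)$ is bounded and
\[
|A''(y^2)|=\frac1{4y^3}\bigg|\int_0^y\eta\,a'''(\eta)\,d\eta\bigg|
\leq\frac{\|a\|_{C^3}}{8y}\,.
\]
Thus $A$ extends to a function in $W^{2,3/2}(\RR)$ with norm at most
$C_R\|a\|_{C^3}$. By the Hausdorff--Young inequality
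$(1+\xi^2)\widehat A\in L^3$, so $(1+|\xi|)\widehat A\in L^1$ by
H\"older's inequality. It remains to insert~\eqref{group} in the
formula $a=\frac1{2\pi}\int\widehat A(\xi)e^{i\xi\Omega}\,d\xi$.
\end{proof}

We will also need a substitute for Bernstein's inequality in the
variable~$y$.

\begin{lemma}\label{L.res}
Let $2\leq q_0\leq q<\infty$ and $0\leq\si_0\leq\si$, and set
$\gamma:=\si+\frac12-\frac1q$, $\gamma_0:=\si_0+\frac12-\frac1{q_0}$.
If $\gamma<\min(\nu+1,2)$, then
\[
\|y^{-\si}(B_\nu+\la^2)^{-1}f\|_{L^q}\leq
C\la^{\gamma-\gamma_0-2}\|y^{-\si_0}f\|_{L^{q_0}}\,.
\]
The same holds for functions with values in a Banach space.
\end{lemma}

\begin{proof}
By scaling we may take $\la=1$. The resolvent $R:=(B_\nu+1)^{-1}$ has
kernel $\sqrt{yy'}\,I_\nu(\min(y,y'))K_\nu(\max(y,y'))$. As it is
positive, it suffices to treat scalar functions. Recall that
$\sqrt y\,I_\nu\lesssim e^y$ and $\sqrt y\,K_\nu\lesssim e^{-y}$ for
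$y\geq1$, while $I_\nu\lesssim y^\nu$ and
$K_\nu\lesssim y^{-|\nu|}\log\frac2y$ for $y\leq1$.

For $y\leq1$, the Cauchy--Schwarz inequality on $(0,y)$ and on
$(y,\infty)$ yields
\[
|Rf(y)|\lesssim\big(y^{\frac32+\nu-|\nu|}+y^{\nu+\frac12}\big)
\log^2\tfrac2y\ \|e^{-y'/2}f\|_{L^2}
\lesssim y^{\min(\nu+\frac12,\frac32)}\log^2\tfrac2y\
\|y^{-\si_0}f\|_{L^{q_0}}\,.
\]
The hypothesis on $\gamma$ then gives the desired bound on $(0,1)$.
For $y\geq1$,
\[
|Rf(y)|\lesssim e^{-y}\|f\|_{L^2(0,1)}
+\int_1^\infty e^{-|y-y'|}|f(y')|\,dy'\,.
\]
Here $y^{-\si}\leq(1+|y-y'|)^{\si_0}(y')^{-\si_0}$, and Young's
inequality completes the proof.
\end{proof}

\section{The Klein--Gordon equation near the conformal boundary}
\label{S.KG}

We begin by writing~\eqref{KG} as an equation on the compact
manifold~$X$. Define $\rho>0$ by $dV_{\bar g}=\rho^2\,dt\,dm$ and set
\[
u:=\rho\,y^{-\frac{n-1}2}\phi\,,\qquad f:=\rho\,y^{-\frac{n+3}2}F\,.
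\]
Then~\eqref{KG} becomes an equation $Pu=f$. In the collar, take local
coordinates $z=(t,x)\in\RR\times\RR^{n-1}$ in which $dm=dx\,dy$. A
direct computation gives
\begin{equation}\label{P}
P=B_\nu-\pd_ah^{ab}\pd_b+V\,,\qquad
V=\frac{\Div(\bar g^{-1}d\rho)}\rho-\frac{n-1}y\,\frac{\pd_y\rho}\rho\,,
\end{equation}
where $a,b$ label the variables~$z$ and the divergence refers to
$dt\,dm$. The function $V$ is bounded by~\eqref{FG}. Globally, the
equation and its boundary condition mean that
\[
\iint\big(\bar g^{-1}(d_\nu u,d_\nu\varphi)+Vu\varphi\big)\,dm\,dt
=\iint f\varphi\,dm\,dt
\]
for all $\varphi\in C^1_c(\RR;\cH^1)$, where $V$ is a real, bounded
extension of the function in~\eqref{P}. Multiplication by Lipschitz
functions preserves $\cH^r$ for $|r|\leq1$, so $\|\phi[t]\|_r$ is
equivalent to the norm of $(u,\pd_tu)(t)$ in $\cH^r\times\cH^{r-1}$
when $0\leq r\leq1$.

Let us recall the $L^2$ theory (cf.~\cite{Warnick}). Set
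$Zu:=-\bar g^{tj}(d_\nu u)_j$, where $j$ runs over the spatial
variables, and $\pi:=-\bar g^{tt}\pd_tu+Zu$. The equation takes the
form
\[
\pd_t\pi-Z^*\pd_tu+A(t)u+Vu=f\,,
\]
where $A(t)$ is symmetric and $A(t)+1$ is coercive on~$\cH^1$. The
standard energy method, with multiplier $\pd_tu$, shows that the
Cauchy problem is well posed for $(u,\pi)\in\cH^1\times\cH^0$ and
$f\in L^1_t\cH^0$. The propagator $S(t,t')$ preserves the symplectic
form $\int(u\tilde\pi-\pi\tilde u)\,dm$, so by duality it is also
bounded on $\cH^0\times\cH^{-1}$. Since $Z$ is tangential in the
collar, $Z+Z^*$ is bounded on~$L^2$ and $Z$ maps $\cH^r$ into
$\cH^{r-1}$. Hence, by interpolation, the solutions with $F=0$ satisfy
\begin{equation}\label{energy}
\|\phi[t]\|_r\leq C\|\phi[t']\|_r\,,\qquad 0\leq r\leq1\,,
\end{equation}
for $t,t'$ in any bounded interval.

The dispersive input is the following theorem of
Tataru~\cite{Tataru2,Tataru3}; see also Smith~\cite{Smith}. Here $D$
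denotes the spatial derivatives.

\begin{thm}\label{T.tataru}
Let $\mathbf Q=-G^{ab}\pd_a\pd_b$ on $\RR\times\RR^N$, $N\geq2$.
Suppose that the coefficients and their derivatives of order at most
two are in $L^\infty$, and that $-G^{tt}$ and the spatial block
$(G^{jk})$ are uniformly positive. Let $2<p,q<\infty$,
$\frac2p\leq(N-1)\te$ and $s_N:=N\te-\frac1p$. For any unit
interval~$I$, any $t_0\in I$ and $0\leq r\leq1$,
\[
\|\langle D\rangle^{r-s_N}U\|_{L^p(I;L^q)}\lesssim
\|(U,\pd_tU)(t_0)\|_{H^r\times H^{r-1}}
+\|\mathbf QU\|_{L^1(I;H^{r-1})}\,.
\]
\end{thm}

The theorem is usually stated for $r=1$. The other values follow by
normalizing $G^{tt}=-1$ and commuting with $\langle D\rangle^{r-1}$,
since the commutator of this operator with a $C^{1,1}$ function maps
$H^{r-2}$ into~$L^2$.

We now consider a local model for~$P$, namely the operator
\[
Q_\nu:=B_\nu-h^{ab}(z,y)\,\pd_a\pd_b\qquad\text{on }\RR^n_z\times\RR_+\,.
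\]
We assume that the coefficients are $C^3$ up to $y=0$ and constant
outside a compact set, that $-h^{tt}$ and the spatial block of
$(h^{ab})$ are uniformly positive, and that $\pd_yh^{ab}(z,0)=0$. Let
us say that $u\in L^2(\RR^n;\Dom B_\nu)$ has \emph{frequency}
$\la\geq2$ if its Fourier transform in~$z$ is supported in
$\{\la/2\leq|\zeta|\leq2\la\}$, and set
\[
\|u\|_{\nu,\la}:=\|u\|_{L^2}+\la^{-1}\|Q_\nu u\|_{L^2}\,.
\]
We abbreviate $L^pL^q:=L^p_tL^q_{x,y}$.

\begin{proposition}\label{P.dyadic}
If $(p,q,\si)$ is $\nu$-admissible and $u$ has frequency~$\la$, then
\begin{equation}\label{dyadic}
\|y^{-\si}u\|_{L^pL^q}\leq C\la^s\|u\|_{\nu,\la}\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: change of mass.} We claim that, for a triple that is both
$\mu$-admissible and $\nu$-admissible, the estimate for~$\mu$ implies
the estimate for~$\nu$. Indeed, $\cT_\la$ acts only on~$y$, so
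$\cT_\la u$ has frequency~$\la$, and
\[
Q_\mu\cT_\la u-\cT_\la Q_\nu u
=(B_\mu\cT_\la-\cT_\la B_\nu)u-[h^{ab},\cT_\la]\,\pd_a\pd_bu\,.
\]
By Proposition~\ref{P.comm}, applied for each fixed~$z$, the $L^2$
norm of the right side is at most $C\la\|u\|_{L^2}$. Therefore
$\|\cT_\la u\|_{\mu,\la}\lesssim\|u\|_{\nu,\la}$,
and~\eqref{transplant} gives
\[
\|y^{-\si}u\|_{L^pL^q}\lesssim\|y^{-\si}\cT_\la u\|_{L^pL^q}
\lesssim\la^s\|u\|_{\nu,\la}\,.
\]

\emph{Step 2: special masses.} Suppose that $\nu=\frac k2-1$ for an
integer $k\geq1$, and consider a sharp triple with $\si=(k-1)\te$. Such
a triple is automatically $\nu$-admissible, with $s=\te+\frac1p<1$.
Normalize $\|u\|_{\nu,\la}=1$ and put
\[
U(z,Y):=|Y|^{-\frac{k-1}2}u(z,|Y|)\,,\qquad Y\in\RR^k\,.
\]
Up to constant factors, $\|U\|_{L^2}=\|u\|_{L^2}$ and
$\|U\|_{L^pL^q}=\|y^{-\si}u\|_{L^pL^q}$. This correspondence turns
$\cF_\nu$ into the Fourier transform of radial functions, so it turns
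$Q_\nu$ into
\[
\mathbf Q:=-\Delta_Y-h^{ab}(z,|Y|)\,\pd_a\pd_b\,.
\]
The coefficients of $\mathbf Q$ have bounded second derivatives
because $\pd_yh^{ab}(z,0)=0$. The space dimension is $N=n-1+k$, so
$\frac2p=(N-1)\te$ and $s_N=s$.

We have $\|\mathbf QU\|_{L^2}\lesssim\la$. Hence
$\|\Delta_YU\|_{L^2}\lesssim\la^2$, and the spacetime $H^1$ norm
of~$U$ is $O(\la)$. Apply Theorem~\ref{T.tataru} with $r=1$, average
in~$t_0$ and sum over unit intervals, using that $p\geq2$. This gives
$\|\langle D\rangle^{1-s}U\|_{L^pL^q}\lesssim\la$. Let
$\Pi:=\chi(D/\ep\la)$, where $\chi$ is a smooth, compactly supported
function equal to~$1$ near the origin and $\ep$ is a small constant.
By Mikhlin's theorem,
\[
\|(1-\Pi)U\|_{L^pL^q}\lesssim
\la^{s-1}\|\langle D\rangle^{1-s}U\|_{L^pL^q}\lesssim\la^s\,.
\]
The function $\Pi U$ has time frequency comparable to~$\la$ and
spatial frequency $O(\ep\la)$, so the term $h^{tt}\pd_t^2$ dominates
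in $\mathbf Q\Pi U$. Thus
\[
\la^2\|\Pi U\|_{L^2}\lesssim\|\mathbf Q\Pi U\|_{L^2}\leq
\|\Pi\mathbf QU\|_{L^2}+\|[\Pi,h^{ab}]\pd_a\pd_bU\|_{L^2}\lesssim\la\,.
\]
Bernstein's inequality now gives
$\|\Pi U\|_{L^pL^q}\lesssim\la^{s+\frac12}\|\Pi U\|_{L^2}
\lesssim\la^{s-\frac12}$, which proves~\eqref{dyadic} in this case.

\emph{Step 3: sharp triples.} These are parametrized by the set
\[
\Sigma:=\big\{(\te,\si):0<\te<\tfrac12,\ \si\geq0,\
(n-1)\te+\si<1\big\}\,,
\]
on which $1/p$ and $s$ are linear functions. All of them are
$\frac12$-admissible, since $\si<1$. By Steps~1 and~2, the estimate
with $\nu=\frac12$ holds at the points of $\Sigma$ where $\si/\te$ is
an integer. By H\"older's inequality, the set of points where it holds
is convex.

Given $(\te,\si)\in\Sigma$, let $j:=\lfloor\si/\te\rfloor$. If
$n+j\geq3$, then $(\te,\si)$ lies between the two points
$(\te_i,i\te_i)\in\Sigma$ defined by
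\[
\te_i:=\frac{(n-1)\te+\si}{n-1+i}\,,\qquad i=j,\,j+1\,.
\]
If $n=2$ and $j=0$, it lies between $(\te,0)$ and $(\te,\te)$, which
are in~$\Sigma$. So the estimate with $\nu=\frac12$ holds on all
of~$\Sigma$. Step~1 then gives it for every $\nu$ and every sharp
$\nu$-admissible triple.

\emph{Step 4: the general case.} Choose $c\in(0,1]$ so that
$(\te_0,\si_0):=c\,(\te,\si)$ satisfies $(n-1)\te_0+\si_0=\frac2p$. The
corresponding triple $(p,q_0,\si_0)$ is sharp and $\nu$-admissible;
call $s_0$ its regularity. Let $\widetilde S$ be a smooth Fourier
cutoff in~$z$ at scale~$\la$, equal to~$1$ on $\{|\zeta|\leq2\la\}$.
Then
\begin{equation}\label{resid}
u=(B_\nu+\la^2)^{-1}(f_1+f_2)\,,\qquad
f_1:=\widetilde S(\la^2u+h^{ab}\pd_a\pd_bu)\,,\quad
f_2:=\widetilde SQ_\nu u\,.
\end{equation}
Normalizing $\|u\|_{\nu,\la}=1$, Bernstein's inequality in~$z$ and
Step~3 yield
\[
\|y^{-\si_0}f_1\|_{L^p_tL^{q_0}_yL^q_x}\lesssim
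\la^{2+(n-1)(\te-\te_0)+s_0}\,,\qquad
\|f_2\|_{L^p_tL^2_yL^q_x}\lesssim\la^{\frac32-\frac1p+(n-1)\te}\,.
\]
The number $\gamma=\si+\te$ is less than $\nu+1$ by~\eqref{adm}, and
$\gamma\leq s+\frac1p<2$. We can therefore apply Lemma~\ref{L.res},
for functions with values in~$L^q_x$, with $(q_0,\si_0)$ for $f_1$ and
with $(2,0)$ for~$f_2$. The two terms in~\eqref{resid} contribute
$O(\la^s)$ and $O(\la^{s-\frac12})$ to $\|y^{-\si}u\|_{L^pL^q}$,
respectively.
\end{proof}

It remains to sum over frequencies and to return to the manifold.

\begin{proof}[Proof of Theorem~\ref{T.weighted}]
By density we may assume that the solution has finite energy. We
normalize $\|\phi[0]\|_s=1$. Using a partition of unity, it suffices
to bound $y^{-\si}\chi u$ in $L^pL^q$ for smooth cutoffs $\chi$
supported in coordinate charts.

Suppose first that $\chi$ is supported away from the boundary. There
the spaces $\cH^r$ are the usual Sobolev spaces, and by~\eqref{energy}
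the principal part of $P$ maps $\chi u$ into $L^\infty_tH^{s-1}$. If
$\frac2p\leq(n-1)\te$, we apply Theorem~\ref{T.tataru} with $N=n$ and
$r=s_N=s-\si$. Otherwise we apply it with the exponent $\tilde p>p$
given by $2/\tilde p=(n-1)\te$ and with $r=\te+1/\tilde p\leq s$, and
use H\"older's inequality in time.

Near the boundary we take $\chi=\chi_1(z)\chi_2(y)$, with $\chi_2=1$
near $y=0$, and set $w:=\chi u$. Outside the support of~$\chi$ we
interpolate between $h^{ab}$ and its value at one point by means of a
larger cutoff of the same form. This produces a model
operator~$Q_\nu$. We claim that, for $0\leq r\leq1$,
\begin{equation}\label{loc}
\|w\|_{L^2_yH^r_z}+\|Q_\nu w\|_{L^2_yH^{r-1}_z}\lesssim\|\phi[0]\|_r\,.
\end{equation}
By interpolation it is enough to consider $r=0$ and $r=1$.
By~\eqref{P},
\[
Q_\nu w=-2\chi_1\chi_2'\,\pd_yu+b^a\pd_au+cu
\]
with compactly supported coefficients $b^a\in C^2$ and
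$c\in L^\infty$. All the required bounds follow from~\eqref{energy},
except that for the first term when $r=0$. To handle it, take a
compact interval $J\subset(0,y_0)$ containing the support
of~$\chi_2'$. The equation shows that $\pd_y^2(\chi_1u)$ is bounded in
$L^2(J;H^{-2}_z)$ by $\|\phi[0]\|_0$. We take the Fourier transform
in~$z$ and use the inequality
\[
K^{-1}\|\psi'\|_{L^2(J)}\lesssim\|\psi\|_{L^2(J)}
+K^{-2}\|\psi''\|_{L^2(J)}\,,\qquad K\geq1\,,
\]
with $K=\langle\zeta\rangle$. This bounds $\chi_1\pd_yu$ in
$L^2(J;H^{-1}_z)$ and proves~\eqref{loc}.

Let $w=\sum w_\la$, $w_\la:=S_\la w$, be an inhomogeneous
Littlewood--Paley decomposition in~$z$, with $\la=1,2,4,\dots$ The
function $w$ takes values in the form domain of~$B_\nu$, so the weak
formulation of the equation shows that
$w_\la\in L^2(\RR^n;\Dom B_\nu)$. Hence~\eqref{dyadic} holds
for~$w_\la$ when $\la\geq2$. It also holds for $\la=1$,
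by~\eqref{resid} and Lemma~\ref{L.res} with $(q_0,\si_0)=(2,0)$. Since
$2<p,q<\infty$, the Littlewood--Paley inequality in mixed norms and
Minkowski's inequality give
\[
\|y^{-\si}w\|_{L^pL^q}^2\lesssim
\sum_\la\Big(\la^{2s}\|w_\la\|_{L^2}^2
+\la^{2s-2}\|S_\la Q_\nu w\|_{L^2}^2
+\la^{2s-2}\|[S_\la,h^{ab}]\pd_a\pd_bw\|_{L^2}^2\Big).
\]
The first two sums are bounded by~\eqref{loc}. As for the third,
\[
\|[S_\la,h^{ab}]\pd_a\pd_bw_{\la'}\|_{L^2}\lesssim
\begin{cases}
\la^{-1}(\la')^2\|w_{\la'}\|_{L^2}&\text{if }\la'\leq4\la\,,\\
\|w_{\la'}\|_{L^2}&\text{if }\la'\geq8\la\,.
\end{cases}
\]
In the first case we used that $h^{ab}$ is Lipschitz. In the second,
only the part of $h^{ab}$ with frequency $\gtrsim\la'$ contributes,
and it is $O((\la')^{-2})$ in~$L^\infty$. As $0<s\leq1$, Schur's test
bounds the third sum by $C\|w\|_{L^2_yH^s_z}^2$, and the theorem
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
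Take $p=q$ and $\si:=\frac{n+1}q-\frac{n-1}2$. Then
$(n-1)\te+\si=\frac2q$ and $s=\frac12$, and~\eqref{qrange} says
precisely that this sharp triple is $\nu$-admissible. Moreover,
\[
\|\phi\|_{L^q(M_T,g)}\simeq\|y^{-\si}u\|_{L^qL^q}\,,\qquad
\|F\|_{L^{q'}(M_T,g)}\simeq\|y^\si f\|_{L^{q'}L^{q'}}\,,
\]
so the case $F=0$ follows from~\eqref{weighted} and~\eqref{energy}.

The symplectic form identifies $\cH^{1/2}\times\cH^{-1/2}$ with its
dual. The symplectic pairing of $\int_0^\tau S(0,t')(0,f(t'))\,dt'$
with the data of a homogeneous solution~$\tilde u$ equals
$\pm\int_0^\tau\!\int f\tilde u\,dm\,dt$. Therefore
\[
\bigg\|\int_0^\tau S(0,t')(0,f(t'))\,dt'
\bigg\|_{\cH^{1/2}\times\cH^{-1/2}}
\lesssim\|y^\si f\|_{L^{q'}L^{q'}}\,,\qquad 0\leq\tau\leq T\,.
\]
Together with Duhamel's formula, this bounds $\|\phi[t]\|_{1/2}$.
Composing with the homogeneous estimate, we obtain the weighted $L^q$
bound for the first component of $\int_0^TS(t,t')(0,f(t'))\,dt'$.
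Since $q'<q$, the Christ--Kiselev lemma~\cite{CK} allows us to
restrict this integral to $t'<t$.
\end{proof}

\section{Applications and optimality}\label{S.further}

\subsubsection*{Semilinear equations}

The above estimates give local well-posedness at critical regularity
for
\begin{equation}\label{NL}
\Box_g\phi+\Big(\nu^2-\frac{n^2}4\Big)\phi=\pm|\phi|^{r-1}\phi\,.
\end{equation}
In four spacetime dimensions, the following statement covers the cubic
equation with $\cH^{1/2}$ data, for $\nu>-\frac34$, and the quintic
equation with data of finite energy, for $\nu\geq-\frac12$.

\begin{corollary}
If $q:=r+1$ satisfies~\eqref{qrange} and $\|\phi[0]\|_{1/2}<\infty$,
then~\eqref{NL} has a unique solution in $L^q(M_T,g)$ for some $T>0$.
If $3\leq n\leq5$, $r=\frac{n+2}{n-2}$, $\nu\geq-\frac12$ and
$\|\phi[0]\|_1<\infty$, then for some $T>0$ it has a unique finite
energy solution with $u\in L^r([0,T];L^{2r}(X))$.
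\end{corollary}

\begin{proof}
In the first case $\||\phi|^r\|_{L^{q'}}=\|\phi\|_{L^q}^r$. In the
second, $(r,2r,0)$ is $\nu$-admissible with $s=1$, and the
nonlinearity satisfies $|f|\lesssim y^{2/(n-2)}|u|^r$, so that
$\|f\|_{L^1L^2}\lesssim\|u\|_{L^rL^{2r}}^r$. In both cases the
corresponding bounds for differences hold, and the norm of the linear
solution tends to~$0$ with~$T$. Hence the Duhamel map is a contraction
on a small ball. Uniqueness follows from the same bounds on short
subintervals.
\end{proof}

\subsubsection*{Necessity of the conditions on the exponents}

From now on $\bar g$ is smooth and has the form~\eqref{metric}. We
assume either~\eqref{FG} or $\nu>0$. In the latter case the potential
in~\eqref{P} is $O(1/y)$, so it maps $\cH^1$ into $L^2$ by Hardy's
inequality, and~\eqref{energy} still holds.

\begin{proposition}\label{P.nec}
Let $2<p,q<\infty$ and $\si\geq0$, and suppose that~\eqref{weighted}
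holds with some $r\in[0,1]$ in place of~$s$. Then
$\si<\nu+\frac12+\frac1q$ and $r\geq s$. If $r=s$, then
$\frac2p\leq(n-1)\te+\si$.
\end{proposition}

\begin{proof}
Fix a boundary point $z_0$ with time $t_0\in(0,T)$ and a nonzero null
covector $\zeta_0$ of $h_0$ at~$z_0$. Let $v$ be a local solution of
$h_0^{-1}(dv,dv)=0$ with $dv(z_0)=\zeta_0$, and choose $n-2$ functions
$x'$ that are constant along the gradient of~$v$, so that $(t,v,x')$
are coordinates with $z_0=(t_0,0,0)$. Then $h^{vv}$ and $h^{vx'}$
vanish on $\{y=0\}$, and $b:=h^{tv}(z_0,0)\neq0$. We may also assume
that $h^{x'x'}(z_0,0)$ is the identity. Put
$\kappa:=\pd_yh^{vv}(z_0,0)$.

Let $\mathcal D$ be the span of the products $w_1(z)w_2(y)$, where
$w_1\in C_c^\infty(\RR^n)$ and $w_2\in\Dom B_\nu$ has bounded support.
By Duhamel's formula, our hypothesis gives
$\|y^{-\si}u\|_{L^pL^q}\lesssim\|Pu\|_{L^1\cH^{r-1}}$ for all
$u\in\mathcal D$ supported near~$z_0$. Since $\pd_v$ is tangent to the
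boundary and to the time slices,
$\|\pd_vG\|_{\cH^{r-1}}\lesssim\|G\|_{L^2}^{1-r}\|\pd_vG\|_{L^2}^r$ for
$G$ supported in the chart. Taking $u=\pd_vw$, we get, for any
$\la\geq1$,
\begin{equation}\label{test}
\|y^{-\si}\pd_vw\|_{L^pL^q}\lesssim\la^r\|Pw\|_{L^1L^2}
+\la^{r-1}\|\pd_vPw\|_{L^1L^2}+\|[\pd_v,P]w\|_{L^1L^2}\,.
\end{equation}

We can choose $w_2=y^{\nu+\frac12}$ near $y=0$, so the finiteness of
the left side forces $\si<\nu+\frac12+\frac1q$. If we concentrate a
fixed $w$ at the scale $1/\la$ in all the variables, the left side
of~\eqref{test} is a multiple of $\la^{1+\si-\frac1p-\frac nq}$ and the
right side is $O(\la^{1+r-\frac n2})$. Hence $r\geq s$.

Suppose now that $r=s$. We use a rescaling of the type introduced by
Penrose~\cite{Penrose},
\[
w_\ep:=w\Big(\frac{t-t_0}\ep,\frac v{\ep^3},\frac{x'}{\ep^2},
\frac y{\ep^2}\Big)\,,\qquad\la:=\ep^{-3}\,,\qquad w\in\mathcal D\,.
\]
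Inspecting each term of~$P$, we find that
$Pw_\ep=\ep^{-4}(P_0w+O(\ep))_\ep$, where
\[
P_0:=B_\nu-\kappa y\,\pd_v^2-2b\,\pd_t\pd_v-\Delta_{x'}
\]
and the error, together with its $v$-derivative, is measured in
$L^1L^2$. Likewise $[\pd_v,P]w_\ep=\ep^{-4}(O(1))_\ep$, because
$\pd_vh^{vv}$ and $\pd_vh^{vx'}$ vanish on $\{y=0\}$. The spatial
Jacobian of the rescaling is $\ep^{2n+1}$, so~\eqref{test} becomes
\begin{equation}\label{limit}
\|y^{-\si}\pd_vw\|_{L^pL^q}\leq C\ep^{\frac2p-(n-1)\te-\si}
\Big(\sum_{j=0}^1\|\pd_v^jP_0w\|_{L^1L^2}+O(\ep+\ep^{3s})\Big),
\end{equation}
with $C$ independent of~$w$. Letting $\ep\to0$, we see that the
exponent of~$\ep$ cannot be positive.
\end{proof}

\subsubsection*{Null convex conformal boundaries}

We finally show that the estimates break down if~\eqref{FG} is violated
in the convex direction. The obstruction comes from whispering gallery
modes.

\begin{thm}\label{T.convex}
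Let $\nu>0$ and let $\bar g$ be smooth and of the form~\eqref{metric}.
Suppose that $\pd_yh_y(W,W)|_{y=0}<0$ for some null vector $W$
of~$h_0$ at a point with $0<t<T$. Then~\eqref{weighted} fails for
every sharp triple with $\si>0$. In particular, the estimate of
Theorem~\ref{T.main} fails for all $2<q<\frac{2(n+1)}{n-1}$.
\end{thm}

\begin{proof}
In the previous proof, take as $\zeta_0$ the covector dual to~$W$, so
that $\kappa>0$. If~\eqref{weighted} held for a sharp triple, letting
$\ep\to0$ in~\eqref{limit} would give
\begin{equation}\label{model}
\|y^{-\si}\pd_vw\|_{L^pL^q}\leq
C\big(\|P_0w\|_{L^1L^2}+\|\pd_vP_0w\|_{L^1L^2}\big)
\end{equation}
for $w\in\mathcal D$. By approximation and Fatou's lemma, this extends
to Schwartz functions of~$z$ with values in the Hilbert space
$\{e\in\Dom B_\nu:ye\in L^2\}$.

The operator $B_\nu+\kappa y$ has compact resolvent. Let $e>0$ be its
ground state and $E$ the corresponding eigenvalue. The function $e$ is
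$y^{\nu+\frac12}$ times a smooth function, and it decays rapidly at
infinity with its derivatives. For $\omega>0$ and $\xi\in\RR^{n-2}$,
set $\tau(\omega,\xi):=-(E\omega^{4/3}+|\xi|^2)/(2b\omega)$. Take a
smooth $\beta\geq0$ with integral~$1$, supported in the ball of
radius~$\frac12$ of $\RR^{n-1}$. For $K\geq1$, the function
\[
\psi:=K^{\frac{n-1}2}\int
\exp\big(i(\omega v+\xi\cdot x'+\tau t)\big)\,e(\omega^{2/3}y)\,
\beta\big(\sqrt K(\omega-1),\sqrt K\xi\big)\,d\omega\,d\xi
\]
solves $P_0\psi=0$. By Plancherel's theorem,
$\|\pd_v^j\psi(t)\|_{L^2}\lesssim K^{\frac{n-1}4}$ for $j\leq2$ and
all~$t$. Expanding $\tau$ about $(1,0)$, we see that for a small
constant~$c$ we have $|\pd_v\psi|\geq c$ on the set
\[
|t|\leq cK\,,\qquad|(v,x')+t\nabla\tau(1,0)|\leq c\sqrt K\,,\qquad
1\leq y\leq2\,.
\]
Let $w:=\chi(t/K)\psi$, where $\chi\in C^\infty_c(\RR)$ equals~$1$ on
$[-1,1]$. Then $P_0w=-2bK^{-1}\chi'(t/K)\,\pd_v\psi$,
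so~\eqref{model} yields
\[
K^{\frac1p+\frac{n-1}{2q}}\lesssim K^{\frac{n-1}4}\,.
\]
Letting $K\to\infty$ we obtain $\frac2p\leq(n-1)\te$, which is false
for a sharp triple with $\si>0$.
\end{proof}

These results leave open the case in which $\pd_yh_y|_{y=0}$ is
nonnegative on all null vectors without vanishing identically.

\end{document}
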